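\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}

\title{Generic singularity of non-homogeneous self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saglietti, Shmerkin and Solomyak proved that self-similar measures on the line are absolutely continuous for almost all contraction ratios in the super-critical region. We show that their exceptional set can be topologically large. Fix algebraic translations, and weights $p_i$ that are not all rational. Then the measure is singular for a residual set of ratios $\lam_i$ in the part of the super-critical region where $\sum_i p_i^3\lam_i^{-2}>1$, and it has dimension less than one on a dense subset. In the two-map family of Ngai and Wang we obtain, for every weight including $1/2$, uncountably many singular super-critical measures without exact overlaps. The proofs rest on a necessary and sufficient condition for dimension drop in algebraic systems that are Pisot on average.
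\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The exceptional set for absolute continuity}

Let $k\ge 2$, let $\lam\in(0,1)^k$ and $t\in\R^k$, and let $\bp=(p_1,\dots,p_k)$ be a probability vector with positive entries. We write $\nu_{\lam,t}^{\bp}$ for the probability measure $\nu$ determined by
\[
\nu=\sum_{i=1}^k p_i\,g_i\nu,\qquad g_i(x)=\lam_i x+t_i .
\]
The system has \emph{exact overlaps} if two different words in the $g_i$ define the same map. The similarity dimension and the super-critical region are
\[
s(\lam,\bp)=\frac{\sum_i p_i\log p_i}{\sum_i p_i\log\lam_i},\qquad
\mathcal R_{\bp}=\{\lam\in(0,1)^k: s(\lam,\bp)>1\}.
\]
When $k=2$, $t=(0,1)$ and $\bp=(p,1-p)$, the measure is the non-uniform Bernoulli convolution $\nu^p_{\lam_1,\lam_2}$ studied by Neunh\"auserer \cite{Neun01} and by Ngai and Wang \cite{NW}.

Settling a conjecture from \cite{NW}, Saglietti, Shmerkin and Solomyak \cite{SSS} proved that for any $\bp$ and any distinct translations, the measure $\nu_{\lam,t}^{\bp}$ is absolutely continuous for Lebesgue almost every $\lam\in\mathcal R_{\bp}$. They obtained no further information on the exceptional set, which is the subject of this article.

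For classical Bernoulli convolutions ($\lam_1=\lam_2$), all singular super-critical parameters known to us are algebraic and have exact overlaps. They include the reciprocals of Pisot numbers \cite{Erdos} and of quartic Salem numbers \cite{OpenAI153}; see \cite{CFMZ} for the present state of the algebraic case. For $\lam_1\ne\lam_2$, Neunh\"auserer \cite{Neun06,Neun24} constructed singular super-critical examples, and these again come from exact overlaps. It is natural to ask whether exact overlaps are the only cause. For dimension drop they are, by the recent proof of the exact overlaps conjecture \cite{KK,OpenAI148}. The corresponding statement for absolute continuity was conjectured by Hochman \cite[Conjecture 3.1]{HochmanICM}. Simon and V\'ag\'o \cite{SV} refuted it with homogeneous examples, obtained by varying the translations. A system of two maps has no translation parameter, so it is not reached by their construction; compare \cite[Section 6.2]{Varju}.

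We show that the ratios alone can produce singularity on a residual set. Put
\[
\mathcal S_{\bp}=\Big\{\lam\in\mathcal R_{\bp}:\ \sum_{i=1}^k p_i^3\lam_i^{-2}>1\Big\}.
\]
By Jensen's inequality, $\sum_i p_i^3\lam_i^{-2}>1$ at every point of the critical surface $s(\lam,\bp)=1$ other than $\lam=\bp$. Hence $\mathcal S_{\bp}$ is a non-empty open set, which contains all super-critical parameters near any such point. For the same reason, every pair with $\lam_1+\lam_2>1$, however close to $(1,1)$, belongs to $\mathcal S_{(p,1-p)}$ for an interval of weights $p$.

\begin{theorem}\label{thm:generic}
Fix $k\ge2$, distinct real algebraic numbers $t_1,\dots,t_k$, and a probability vector $\bp$ with at least one irrational entry. Then:
\begin{enumerate}
\item[(i)] $\dim\nu^{\bp}_{\lam,t}<1$ for a dense set of $\lam\in\mathcal S_{\bp}$.
\item[(ii)] For a residual set of $\lam\in\mathcal S_{\bp}$, the system has no exact overlaps and $\nu^{\bp}_{\lam,t}$ is singular.
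\end{enumerate}
\end{theorem}

Thus on $\mathcal S_{\bp}$ the typical measure is absolutely continuous in the sense of Lebesgue and singular in the sense of Baire. In particular, the exceptional set of \cite{SSS} has packing dimension $k$. For rational weights we find the same behaviour along suitable curves.

\begin{theorem}\label{thm:two}
For every $p\in(0,1)$ there are uncountably many super-critical pairs $(\lam_1,\lam_2)$ for which the system has no exact overlaps and $\nu^p_{\lam_1,\lam_2}$ is singular.

More precisely, suppose that $p=a/(a+b)$ with $a,b$ coprime positive integers. Let $\beta>2$ be a Pisot unit generating a totally real cubic field, and let
\[
\Gamma=\{(\lam_1,\lam_2)\in\mathcal S_{(p,1-p)}:\ \lam_1^a\lam_2^b=1/\beta\}.
\]
Such pairs form a residual subset of $\Gamma$, and $\dim\nu^p_{\lam_1,\lam_2}<1$ on a dense subset of $\Gamma$. One can always choose $\beta$ so that $\Gamma\neq\emptyset$.
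\end{theorem}

For example, when $p=1/2$ one may take the root $\beta=2.879\ldots$ of $x^3-3x^2+1$. The similarity dimension along $\Gamma$ is then $1.31\ldots$.

The singular measures without exact overlaps in these theorems have dimension one, by \cite{KK,OpenAI148}. For generic parameters the ratios are multiplicatively independent, so the Fourier transform tends to zero \cite{LS}. Neither the dimension nor the test of Erd\H{o}s can therefore detect their singularity.

We stress that our results do not cover the whole super-critical region. We do not know what happens generically on $\mathcal R_{\bp}\setminus\mathcal S_{\bp}$, nor whether the exceptional set is nowhere dense when $\bp$ is rational.

\subsection{Outline of proof}

Singularity is a $G_\delta$ condition, so it is enough to find a dense set of singular parameters. This use of Baire category follows \cite{NPS,SV}. We look for these parameters among algebraic ratios which generate a group of rank two, and which expand on average at all relevant places other than the given real one. For irrational weights such parameters are dense, by Kronecker's theorem.

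For these systems, the product formula shows that typical words of contraction ratio $\rho$ define only $O(1/\rho)$ different maps. This says that the random walk entropy is at most the Lyapunov exponent. We need a strict inequality, and we get it by waiting for a rare event.

Let $B$ be a set of words of the same length and the same ratio $\lam_B$, with small total probability $P$. Read a random sequence until a block from $B$ appears. The wait has length about $1/P$, up to lower order factors. During the wait, the contraction ratio performs a random walk in $\Z^2$, and ends in a parabolic region of about $P^{-3/2}$ sites. Recording the final site therefore costs $\frac32\log(1/P)$ in entropy. The last block costs at most $\log|B|$, while it contracts by $\lam_B$. Thus the entropy falls below the total contraction when
\[
P^{-3/2}\,|B|\,\lam_B
\]
is small. Optimizing over $B$ gives the condition $\sum_i p_i^3\lam_i^{-2}>1$.

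Bounding entropy by counting algebraic numbers goes back to Garsia \cite{Garsia}. See \cite{BV} for the homogeneous case, and Brofferio \cite{Brofferio} for the role of the average drift at each place. The trade-off between the rarity of an event and the number of sites in a parabolic region is borrowed from the theory of directed polymers. There it gives the exponent $1+2/d$ in $d$ transversal dimensions \cite{Junk,JL}. We use no results from that theory.

\subsection{A class of algebraic self-similar measures}

We now state the arithmetic result behind Theorems \ref{thm:generic} and \ref{thm:two}. If $F\subset\R$ is a number field, $v_0$ denotes the place given by the inclusion.

\begin{definition}\label{def:pisot}
The system $(\lam,t,\bp)$ is \emph{Pisot on average} if all $\lam_i$ and $t_i$ lie in a number field $F\subset\R$ such that every place $v\neq v_0$ of $F$ satisfies one of the following:
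\begin{enumerate}
\item[(a)] $v$ is non-archimedean and $|\lam_i|_v=1$ for all $i$;
\item[(b)] $\sum_i p_i\log|\lam_i|_v>0$.
\end{enumerate}
Its \emph{rank} is the rank of the multiplicative group generated by $\lam_1,\dots,\lam_k$.
\end{definition}

If all ratios are equal, this says that their reciprocal is a Pisot number generating $F$. For a similarity $g$, let $\lam_g$ be its ratio. Let $P_n(g)$ be the probability that a composition of $n$ maps, chosen independently according to $\bp$, equals $g$.

\begin{theorem}\label{thm:drop}
Suppose that $(\lam,t,\bp)$ is Pisot on average and has rank at most $r$, where $r\ge2$. Put $q=(r+1)/(r-1)$. Then $\dim\nu^{\bp}_{\lam,t}<1$ if and only if
\begin{equation}\label{eq:criterion}
\sum_g P_n(g)^q\,\lam_g^{1-q}>1\qquad\text{for some }n\ge1 .
\end{equation}
In particular, $\dim\nu^{\bp}_{\lam,t}<1$ whenever $\sum_i p_i^q\lam_i^{1-q}>1$.
\end{theorem}

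For instance, take the maps $2x/3$ and $x/2+1$ with weights $1/3$ and $2/3$. Here $F=\Q$, condition (b) holds at the primes $2$ and $3$, and the rank is two. Since $\sum_i p_i^3\lam_i^{-2}=\frac1{12}+\frac{32}{27}>1$, the measure has dimension less than one, although its similarity dimension is $1.06\ldots$.

\begin{remark}
Being Pisot on average does not by itself force singularity. The five maps $(x+j)/2$, $j=0,1$, and $(x+j)/3$, $j=0,1,2$, with weights $\frac14,\frac14,\frac16,\frac16,\frac16$, form a system of rank two which is Pisot on average. Its self-similar measure is Lebesgue measure on $[0,1]$.
\end{remark}

Section \ref{sec:notation} collects notation. The entropy estimate is proved in Section \ref{sec:entropy}, and Theorem \ref{thm:drop} is deduced from it in Section \ref{sec:drop}. Section \ref{sec:approx}, which is independent of these two, constructs dense sets of systems that are Pisot on average. Theorems \ref{thm:generic} and \ref{thm:two} are proved in Section \ref{sec:generic}.

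\section{Notation}\label{sec:notation}

For a word $u=u_1\dots u_n$ in the alphabet $\{1,\dots,k\}$ we write
\[
g_u=g_{u_1}\circ\dots\circ g_{u_n},\qquad g_u(x)=\lam_ux+t_u .
\]
The empty word gives the identity. We let $\om=\om_1\om_2\dots$ be a sequence of independent letters with law $\bp$, and denote probability and expectation by $\PP$ and $\EE$. The point $\Pi(\om)=\lim_n g_{\om_1\dots\om_n}(0)$ has law $\nu^{\bp}_{\lam,t}$. We fix $R>0$ such that every $g_i$ maps $[-R,R]$ into itself.

Logarithms are natural, and $H$ denotes Shannon entropy. By $\dim\nu$ we mean the infimum of the Hausdorff dimensions of Borel sets of full measure. Self-similar measures are exact dimensional \cite{FH}, so this agrees with the other usual definitions. Recall that $\dim\nu\le\alpha$ if the lower local dimension of $\nu$ is at most $\alpha$ almost everywhere, and that $\dim\nu<1$ implies singularity.

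For a place $v$ of a number field $F$, we normalize $|\cdot|_v$ to extend the usual or the $\ell$-adic absolute value of $\Q$. The product formula reads $\prod_v|y|_v^{d_v}=1$ for $y\ne0$, where the $d_v$ are the local degrees. Note that $d_{v_0}=1$.

In Sections \ref{sec:entropy} and \ref{sec:drop}, the letter $C$ and the constants implicit in $O(\cdot)$ may depend on the system and on $r$. They do not depend on the length $L$ or the set $B$ introduced below.

\section{Entropy of the waiting word}\label{sec:entropy}

Throughout this section the system is Pisot on average, of rank at most $r$. Multiplying all translations by a positive integer only rescales the measure, so we assume that the $t_i$ are algebraic integers. Let $S$ be the finite set of places $v\ne v_0$ for which Definition \ref{def:pisot}(a) fails. Thus (b) holds at every $v\in S$.

For a word $u=u_1\dots u_n$ put
\begin{equation}\label{eq:y}
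y_u=\frac{t_u}{\lam_u}=\sum_{j=1}^n\frac{t_{u_j}}{\lam_{u_j}\cdots\lam_{u_n}} .
\end{equation}
Let $m(u)$ be the least integer $m\ge0$ such that $|y_u|_v\le e^m$ for all $v\in S$.

\begin{lemma}\label{lem:count}
Given $\rho\in(0,1]$ and an integer $m\geq 0$, the words $u$ with $\lam_u=\rho$ and $m(u)=m$ define at most $Ce^{Cm}/\rho$ different maps $g_u$.
\end{lemma}

\begin{proof}
Such a map is determined by $y_u$. Let $y\ne y'$ be two of the possible values. Then $|y-y'|_v\le 2e^m$ for $v\in S$. By \eqref{eq:y}, we also have $|y-y'|_v\le1$ for $v\notin S\cup\{v_0\}$. The product formula gives
\[
|y-y'|\ge(2e^m)^{-d},\qquad\text{where } d=\sum_{v\in S}d_v .
\]
On the other hand $|t_u|\le R$, so all the values lie in $[-R/\rho,R/\rho]$. There are therefore at most $1+2R\rho^{-1}(2e^m)^d$ of them.
\end{proof}

Let $B$ be a set of words of length $L$ with
\[
P:=\PP(\om_1\dots\om_L\in B)\in(0,1/2].
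\]
Cut $\om$ into consecutive blocks of length $L$. Let $N\ge0$ be the number of blocks preceding the first block that belongs to $B$. We call the concatenation $U$ of these $N$ blocks the \emph{waiting word}.

\begin{proposition}\label{prop:waiting}
If $L$ is large enough in terms of the system, then
\[
H(g_U)\le \EE\log\frac1{\lam_U}+\frac{r+1}2\log\frac1P+r\log L+C .
\]
\end{proposition}

\begin{proof}
The variable $N$ is geometric, with $\EE N\le 1/P$ and $\operatorname{Var}N\le1/P^2$. Given $N$, the blocks of $U$ are independent. Each has the law of $\om_1\dots\om_L$ conditioned to avoid $B$, and this law has density at most $2$ with respect to the unconditioned one.

\smallskip
\noindent\emph{Step 1: the other places.} We claim that
\begin{equation}\label{eq:m}
\EE\, m(U)\le C,\qquad H(m(U))\le C .
\end{equation}
For $v\in S$, the function $\kappa\mapsto\sum_ip_i|\lam_i|_v^{-\kappa}$ equals $1$ at $0$, and has negative derivative there by (b). Hence there are $\kappa,\theta\in(0,1)$ such that
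\[
\sum_ip_i|\lam_i|_v^{-\kappa}\le\theta\qquad\text{for all }v\in S .
\]
For $j\le NL$, let $\Lambda_j$ be the product of the ratios of the last $j$ letters of $U$. These letters lie in $\lceil j/L\rceil$ blocks, so
\[
\EE\big[\,|\Lambda_j|_v^{-\kappa}\mid N\big]\le 2^{\lceil j/L\rceil}\theta^j\le 2\theta^{j/2},
\]
provided that $2^{1/L}\le\theta^{-1/2}$. By \eqref{eq:y} and the subadditivity of $x\mapsto x^\kappa$,
\[
|y_U|_v^\kappa\le C\sum_{j=1}^{NL}|\Lambda_j|_v^{-\kappa}.
\]
It follows that $\EE|y_U|_v^\kappa\le C$ for each $v\in S$, and so $\EE e^{\kappa m(U)}\le C$. This gives the first bound in \eqref{eq:m}. The second follows, because a random variable with values in $\{0,1,2,\dots\}$ and bounded mean has bounded entropy.

\smallskip
\noindent\emph{Step 2: the contraction ratio.} We claim that
\begin{equation}\label{eq:site}
H(\lam_U)\le\frac{r+1}2\log\frac1P+r\log L+C .
\end{equation}
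The group generated by the $\lam_i$ is torsion free, so we may identify it with a subgroup of $\Z^r$. Then $\lam_U$ becomes a random vector $X\in\Z^r$. It is the sum of $N$ independent, identically distributed vectors of norm at most $CL$, which are independent of $N$. If their mean is $\mathbf m$ and their covariance matrix is $\Sigma$, then
\[
\operatorname{Cov}X=(\EE N)\,\Sigma+(\operatorname{Var}N)\,\mathbf m\mathbf m^{T}.
\]

Let $Y$ be uniform on $[0,1)^r$ and independent of $X$. The differential entropy of $X+Y$ equals $H(X)$. Choose an orthonormal basis of $\R^r$ whose last $r-1$ vectors are orthogonal to $\mathbf m$. In this basis, the first coordinate of $X+Y$ has variance at most $CL^2/P^2$, and each of the others has variance at most $CL^2/P$. Differential entropy is subadditive over coordinates, and a real variable of variance $\sigma^2$ has differential entropy at most $\frac12\log(2\pi e\sigma^2)$. Therefore
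\[
H(X)\le\frac12\log\frac{CL^2}{P^2}+\frac{r-1}2\log\frac{CL^2}{P},
\]
which is \eqref{eq:site}.

\smallskip
\noindent\emph{Step 3: conclusion.} By Lemma \ref{lem:count},
\[
H\big(g_U\mid \lam_U,m(U)\big)\le\EE\log\frac1{\lam_U}+C\,\EE\,m(U)+C .
\]
Adding $H(\lam_U)+H(m(U))$ and using \eqref{eq:m} and \eqref{eq:site}, we obtain the proposition.
\end{proof}

\section{Dimension drop}\label{sec:drop}

We keep the notation of Section \ref{sec:entropy}. Let $V$ be the first block of $\om$ that belongs to $B$, and let $W=UV$. The following is the standard entropy bound for dimension, applied to the stopped walk. Both quantities in the quotient are finite, because the length of $W$ has geometric tails.

\begin{lemma}\label{lem:upper}
We have
\[
\dim\nu^{\bp}_{\lam,t}\le\frac{H(g_W)}{\EE\log(1/\lam_W)} .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu^{\bp}_{\lam,t}$ and $Q(g)=\PP(g_W=g)$. Almost surely $\om=W_1W_2\dots$, where the $W_j$ are independent copies of $W$. Fix maps $\gamma_1,\dots,\gamma_n$. The event that $g_{W_j}=\gamma_j$ for all $j\le n$ has probability $\prod_jQ(\gamma_j)$, and on this event $\Pi(\om)\in\gamma_1\circ\dots\circ\gamma_n([-R,R])$. Hence, almost surely, for every $n$ the closed ball centred at $\Pi(\om)$ of radius $2R\lam_{W_1}\cdots\lam_{W_n}$ has $\nu$-measure at least $\prod_{j\le n}Q(g_{W_j})$. By the law of large numbers, the lower local dimension of $\nu$ at $\Pi(\om)$ is almost surely at most the stated quotient.
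\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
We first prove the last assertion. Suppose that
\[
Z:=\sum_ip_i^q\lam_i^{1-q}>1,\qquad\text{and put}\qquad \pi_i=\frac{p_i^q\lam_i^{1-q}}{Z}.
\]
For large $L$, choose non-negative integers $n_i$ with $\sum_in_i=L$ and $|n_i-L\pi_i|\le1$. Let $B$ be the set of words of length $L$ in which each letter $i$ occurs exactly $n_i$ times. All these words have the same ratio $\lam_B$. By Stirling's formula,
\begin{align*}
\log|B|&=LH(\pi)+O(\log L),\\
\log P&=L\Big(H(\pi)+\sum_i\pi_i\log p_i\Big)+O(\log L),\\
\log\lam_B&=L\sum_i\pi_i\log\lam_i+O(1).
\end{align*}
Moreover $P\le1/2$ for large $L$, since the largest atom of a non-degenerate binomial distribution tends to zero.

We have $H(g_W)\le H(g_U)+\log|B|$ and $\lam_W=\lam_U\lam_B$. Proposition \ref{prop:waiting} therefore gives
\begin{align*}
H(g_W)-\EE\log\frac1{\lam_W}
&\le\frac{r+1}2\log\frac1P+\log|B|+\log\lam_B+O(\log L)\\
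&=-\frac{r-1}2\,L\Big(H(\pi)+\sum_i\pi_i\log\big(p_i^q\lam_i^{1-q}\big)\Big)+O(\log L)\\
&=-\frac{r-1}2\,L\log Z+O(\log L).
\end{align*}
In the second line we used $\frac{r-1}2q=\frac{r+1}2$ and $\frac{r-1}2(q-1)=1$. The right-hand side is negative for large $L$, so $\dim\nu^{\bp}_{\lam,t}<1$ by Lemma \ref{lem:upper}.

Now suppose that \eqref{eq:criterion} holds for some $n$. Consider the system whose maps are the distinct compositions $g$ of length $n$, with weights $P_n(g)$. It has the same self-similar measure, and its rank is at most $r$. It is Pisot on average, because
\[
\sum_gP_n(g)\log|\lam_g|_v=n\sum_ip_i\log|\lam_i|_v .
\]
If it consists of a single map, the measure is an atom. Otherwise the first part of the proof applies to it. In both cases the dimension is less than one.

Conversely, write $\chi=-\sum_ip_i\log\lam_i$, $H_n=H(g_{\om_1\dots\om_n})$ and $h=\lim_nH_n/n$. Then $\dim\nu^{\bp}_{\lam,t}=\min\{1,h/\chi\}$. For algebraic parameters this follows from \cite{Hochman14}, and it holds in general by \cite[Theorem 1.1]{KK}. If the dimension is less than one, then $H_n<n\chi$ for large $n$. By Jensen's inequality,
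\[
\log\sum_gP_n(g)\Big(\frac{P_n(g)}{\lam_g}\Big)^{q-1}\ge(q-1)(n\chi-H_n)>0,
\]
which is \eqref{eq:criterion}.
\end{proof}

\section{Approximation by systems that are Pisot on average}\label{sec:approx}

\subsection{Irrational weights}

\begin{proposition}\label{prop:irrational}
Let $t_1,\dots,t_k$ be real algebraic numbers, and suppose that $\bp$ has an irrational entry. Then the set of $\lam$ for which $(\lam,t,\bp)$ is Pisot on average, of rank at most two, is dense in $(0,1)^k$.
\end{proposition}

\begin{proof}
Let $F=\Q(t_1,\dots,t_k,\sqrt2,\sqrt3)\subset\R$. Its unit group has rank at least three. By Dirichlet's theorem, the logarithms of the absolute values of units at the archimedean places $v\ne v_0$ form a lattice of full rank. The open negative orthant contains three linearly independent points of this lattice. So there are multiplicatively independent positive units $\beta_0,\beta_1,\beta_2$ with $|\beta_j|_v<1$ at every archimedean place $v\neq v_0$. By the product formula, $\beta_j>1$. The unit $\beta_3=\beta_1\beta_2$ satisfies the same inequalities. Put $\theta_j=\log\beta_j/\log\beta_0$. Then $1,\theta_1,\theta_2$ are linearly independent over $\Q$, and $\theta_3=\theta_1+\theta_2$.

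We claim that for at least one $\theta\in\{\theta_1,\theta_2,\theta_3\}$ the group
\[
G_\theta=\Big\{\Big(a_1+\theta b_1,\dots,a_k+\theta b_k,\ \sum_ip_ib_i\Big):a,b\in\Z^k\Big\}
\]
is dense in $\R^{k+1}$.

Suppose that $G_\theta$ is not dense. By Kronecker's theorem, a non-zero linear form takes integer values on it. Denote its coefficients by $x_1,\dots,x_k,y$. Then
\[
x_i\in\Z,\qquad m_i:=\theta x_i+yp_i\in\Z\qquad(1\le i\le k).
\]
Since $\theta$ is irrational, $y\ne0$. Summing over $i$ gives $y=\sum_im_i-\theta\sum_ix_i$, and hence
\[
p_i=\frac{m_i-\theta x_i}{\sum_lm_l-\theta\sum_lx_l}.
\]
Fix an irrational entry $z=p_i$. The last identity shows that $\theta=\phi(z)$ for a non-constant M\"obius transformation $\phi$ with rational coefficients.

If the claim fails, then $\theta_j=\phi_j(z)$ for such transformations $\phi_1,\phi_2,\phi_3$. The number $\theta_1$ is an irrational quotient of logarithms of algebraic numbers, so it is transcendental by the Gelfond--Schneider theorem. Hence $z$ is transcendental, and $\phi_1+\phi_2=\phi_3$ as rational functions. Each $\phi_j$ has exactly one pole on the projective line, and this pole is simple. Therefore $\phi_1$ and $\phi_2$ have the same pole, and a non-trivial rational linear combination of them is constant. This contradicts the independence of $1,\theta_1,\theta_2$, and proves the claim.

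Fix $\theta=\theta_j$ as in the claim, and write $\beta=\beta_j$. Given $\lam\in(0,1)^k$, put $c_i=-\log\lam_i/\log\beta_0$ and $c=\sum_ip_ic_i>0$. Choose $a,b\in\Z^k$ such that each $a_i+\theta b_i$ is close to $c_i$, and $\bar b:=\sum_ip_ib_i$ is close to $c/(2\theta)$. Then $\bar a:=\sum_ip_ia_i$ is close to $c/2$, so $\bar a,\bar b>0$. The units
\[
\lam_i'=\beta_0^{-a_i}\beta^{-b_i}
\]
are as close to the $\lam_i$ as we wish, and generate a group of rank at most two. Condition (a) of Definition \ref{def:pisot} holds at all non-archimedean places. At an archimedean place $v\ne v_0$,
\[
\sum_ip_i\log|\lam'_i|_v=-\bar a\log|\beta_0|_v-\bar b\log|\beta|_v>0 .\qedhere
\]
\end{proof}

\subsection{Rational weights}

In this subsection $k=2$, $t=(0,1)$ and $p=a/(a+b)$, with $a,b$ coprime positive integers. We write $\bar p=1-p$.

\begin{proposition}\label{prop:rational}
Let $\beta>2$ be a Pisot unit generating a totally real cubic field, and let $\mathcal C$ be the curve $\lam_1^a\lam_2^b=1/\beta$ in $(0,1)^2$.
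\begin{enumerate}
\item[(i)] A dense set of points of $\mathcal C$ give systems that are Pisot on average, of rank at most two.
\item[(ii)] Only countably many points of $\mathcal C$ give systems with exact overlaps.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $x,y$ with $ax+by=1$. The curve is parametrized by
\[
\lam_1=\beta^{-x}\tau^{b},\qquad\lam_2=\beta^{-y}\tau^{-a},
\]
where $\tau$ ranges over an interval in $(0,\infty)$.

(i) The positive units of $F=\Q(\beta)$ form a group of rank two, which is therefore dense in $(0,\infty)$. If $\tau$ is such a unit, then so are $\lam_1$ and $\lam_2$. At an archimedean place $v\ne v_0$ we have
\[
p\log|\lam_1|_v+\bar p\log|\lam_2|_v=-\frac{\log|\beta|_v}{a+b}>0 .
\]

(ii) Fix distinct words $u$ and $w$. The coefficients of $g_u-g_w$ are Laurent polynomials in $\tau$, and it is enough to show that one of them is non-zero. We have
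\[
\lam_1^i\lam_2^j=\beta^{-(xi+yj)}\tau^{bi-aj},
\]
and the map $(i,j)\mapsto(xi+yj,\,bi-aj)$ is injective. So $\lam_u-\lam_w$ is non-zero unless $u$ and $w$ contain each letter equally often.

In the remaining case the two words have the same length. The translation $t_u$ is a sum of monomials $\lam_1^i\lam_2^j$. It contains one monomial of degree $n-1$ for each $n$ with $u_n=2$, and no others. The same holds for $t_w$. Thus $t_u-t_w$ is a polynomial in $\lam_1,\lam_2$ with coefficients in $\{0,\pm1\}$, and it is non-zero because the words differ in some position. After the substitution, the coefficient of some power of $\tau$ is a non-empty signed sum of distinct integer powers of $\beta$. Such a sum cannot vanish, since $\beta>2$.
\end{proof}

\begin{lemma}\label{lem:beta}
There is a $\beta$ as in Proposition \ref{prop:rational} for which $\mathcal C$ meets $\mathcal S_{(p,\bar p)}$.
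\end{lemma}

\begin{proof}
The statement is symmetric in the two indices, so we may assume that $a\le b$. The curve lies in the super-critical region if and only if
\[
\beta<\beta_+:=p^{-a}\bar p^{\,-b}.
\]
As $\lam_2\to1$ along the curve, $p^3\lam_1^{-2}+\bar p^{\,3}\lam_2^{-2}$ tends to $p^3\beta^{2/a}+\bar p^{\,3}$. This limit exceeds $1$ if and only if
\[
\beta>\beta_-:=p^{-a}(1+\bar p+\bar p^{\,2})^{a/2}.
\]
So we need $\beta\in(\beta_-,\beta_+)$. We have $\beta_+\ge1/(p\bar p)\ge4$. With $z=b/a\ge1$,
\[
\frac{\beta_+}{\beta_-}=\left(\frac{(1+1/z)^z}{\sqrt{1+\bar p+\bar p^{\,2}}}\right)^{a}.
\]
If $z\le2$, then $\bar p\le2/3$ and the fraction in parentheses is at least $2/\sqrt{19/9}$. If $z\ge2$, it is at least $9/(4\sqrt3)$. In both cases $\beta_+/\beta_->1.29$.

For $n\ge4$, the polynomial $X^3-nX^2+1$ has no rational root. Checking signs shows that it has one root in each of the intervals $(-1,0)$, $(0,1)$ and $(n-\frac1{10},n)$. Its largest root $\alpha_n$ is therefore a Pisot unit, greater than $2$, which generates a totally real cubic field. Moreover $\alpha_4<4\le\beta_+$, and $\alpha_{n+1}/\alpha_n<5/3.9<1.29$. Hence the largest $\alpha_n$ below $\beta_+$ exceeds $\beta_-$.
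\end{proof}

\section{Singularity of generic self-similar measures}\label{sec:generic}

The next lemma is well known; see \cite{SV}.

\begin{lemma}\label{lem:gdelta}
For fixed $t$ and $\bp$, the set of $\lam\in(0,1)^k$ for which $\nu^{\bp}_{\lam,t}$ is singular is a $G_\delta$ set.
\end{lemma}

\begin{proof}
A probability measure $\nu$ is singular if and only if, for every $j$, there is an open set $O$ of Lebesgue measure less than $2^{-j}$ with $\nu(O)>1-2^{-j}$. Since $\Pi(\om)$ depends continuously on $\lam$, the map $\lam\mapsto\nu^{\bp}_{\lam,t}$ is weakly continuous. So $\lam\mapsto\nu^{\bp}_{\lam,t}(O)$ is lower semicontinuous for every open set $O$. For each $j$, the condition above therefore defines an open set of parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The set $\mathcal S_{\bp}$ is open. By Proposition \ref{prop:irrational}, the parameters that are Pisot on average and of rank at most two are dense in it. For each of them, Theorem \ref{thm:drop} with $r=2$ and $q=3$ gives $\dim\nu^{\bp}_{\lam,t}<1$. This proves (i). By Lemma \ref{lem:gdelta}, the singular parameters form a dense $G_\delta$ subset of $\mathcal S_{\bp}$.

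It remains to check that exact overlaps occur only on a meagre set. Suppose that $g_u=g_w$ identically in $\lam$. Comparing the degrees of $\lam_u$ and $\lam_w$, we see that the words have the same length. Setting $\lam=0$ and using that the $t_i$ are distinct, we see that they have the same first letter. Cancelling this letter and continuing gives $u=w$. Hence the parameters with exact overlaps lie in a countable union of proper algebraic subsets of $\R^k$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For irrational $p$, apply Theorem \ref{thm:generic}. Now let $p=a/(a+b)$. The set $\Gamma$ is relatively open in the curve $\mathcal C$, and it is non-empty for the $\beta$ provided by Lemma \ref{lem:beta}. By Proposition \ref{prop:rational}(i) and Theorem \ref{thm:drop}, the dimension is less than one on a dense subset of $\Gamma$. By Lemma \ref{lem:gdelta}, the singular parameters form a dense $G_\delta$ subset of $\Gamma$. Removing the countably many points with exact overlaps (Proposition \ref{prop:rational}(ii)) leaves a residual subset of $\Gamma$. When $\Gamma$ is non-empty, this subset is uncountable by Baire's theorem.
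\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
E.~Breuillard and P.~Varj\'u.
\newblock Entropy of Bernoulli convolutions and uniform exponential growth of linear groups.
\newblock {\em J. Anal. Math.}, 140:443--481, 2020.

\bibitem{Brofferio}
S.~Brofferio.
\newblock The Poisson boundary of random rational affinities.
\newblock {\em Ann. Inst. Fourier}, 56:499--515, 2006.

\bibitem{CFMZ}
G.~Cheng, X.~Fang, X.~Ma and H.~Zhang.
\newblock Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case.
\newblock Preprint, arXiv:2612.39357, 2026.

\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On a family of symmetric Bernoulli convolutions.
\newblock {\em Amer. J. Math.}, 61:974--976, 1939.

\bibitem{FH}
D.-J. Feng and H.~Hu.
\newblock Dimension theory of iterated function systems.
\newblock {\em Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

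\bibitem{Garsia}
A.~M. Garsia.
\newblock Entropy and singularity of infinite convolutions.
\newblock {\em Pacific J. Math.}, 13:1159--1169, 1963.

\bibitem{Hochman14}
M.~Hochman.
\newblock On self-similar sets with overlaps and inverse theorems for entropy.
\newblock {\em Ann. of Math. (2)}, 180:773--822, 2014.

\bibitem{HochmanICM}
M.~Hochman.
\newblock Dimension theory of self-similar sets and measures.
\newblock In {\em Proceedings of the International Congress of Mathematicians}, Rio de Janeiro, 2018.

\bibitem{Junk}
S.~Junk.
\newblock Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase.
\newblock arXiv:2202.02907.

\bibitem{JL}
S.~Junk and H.~Lacoin.
\newblock Strong disorder and very strong disorder are equivalent for directed polymers.
\newblock arXiv:2402.02562.

\bibitem{KK}
S.~Kittle and C.~Kogler.
\newblock The exact overlaps conjecture for self-similar measures on the real line.
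\newblock Preprint, arXiv:2610.10511, 2026.

\bibitem{LS}
J.~Li and T.~Sahlsten.
\newblock Trigonometric series and self-similar sets.
\newblock {\em J. Eur. Math. Soc.}, 24:341--368, 2022.

\bibitem{NPS}
F.~Nazarov, Y.~Peres and P.~Shmerkin.
\newblock Convolutions of Cantor measures without resonance.
\newblock {\em Israel J. Math.}, 187:93--116, 2012.

\bibitem{Neun01}
J.~Neunh\"auserer.
\newblock Properties of some overlapping self-similar and some self-affine measures.
\newblock {\em Acta Math. Hungar.}, 92:143--161, 2001.

\bibitem{Neun06}
J.~Neunh\"auserer.
\newblock A construction of singular overlapping asymmetric self-similar measures.
\newblock {\em Acta Math. Hungar.}, 113:333--343, 2006.

\bibitem{Neun24}
J.~Neunh\"auserer.
\newblock Exceptions in the domain of generic absolute continuity of non-homogeneous self-similar measures.
\newblock arXiv:2410.08785, 2024.

\bibitem{NW}
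S.-M. Ngai and Y.~Wang.
\newblock Self-similar measures associated to IFS with non-uniform contraction ratios.
\newblock {\em Asian J. Math.}, 9:227--244, 2005.

\bibitem{OpenAI148}
OpenAI.
\newblock The entropy-rate dimension formula for self-similar measures on the line.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{OpenAI153}
OpenAI.
\newblock Arithmetic classification and non-Pisot singularity for Bernoulli convolutions.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{SSS}
S.~Saglietti, P.~Shmerkin and B.~Solomyak.
\newblock Absolute continuity of non-homogeneous self-similar measures.
\newblock {\em Adv. Math.}, 335:60--110, 2018.

\bibitem{SV}
K.~Simon and L.~V\'ag\'o.
\newblock Singularity versus exact overlaps for self-similar measures.
\newblock {\em Proc. Amer. Math. Soc.}, 147:1971--1986, 2019.

\bibitem{Varju}
P.~Varj\'u.
\newblock Self-similar sets and measures on the line.
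\newblock In {\em Proceedings of the International Congress of Mathematicians}, 2022.

\end{thebibliography}

\end{document}
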